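\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\def\d{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\lst}{\leq_{\mathrm{st}}}
\newcommand{\Pe}{\mathcal P_{\exp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Large-sample stochastic dominance for unbounded distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the sum of $n$ iid copies of one random variable is stochastically dominated by the sum of $n$ iid copies of another. Aubrun and Nechita (2009) gave a sufficient condition in terms of exponential moments, which requires the smaller variable to be bounded above and the larger one to be bounded below. We remove the boundedness and make no moment assumption. If the two quantile functions are separated by a positive gap near $0$ and $1$, then dominance for some $n$, dominance for all large $n$, and positivity of one Laplace transform are equivalent. This fails if the gap tends to zero, however slowly. For regularly varying densities, including those with infinite mean, we obtain exact criteria that do not require the tails to be ordered. We then answer two questions of Aubrun and Nechita on the set of distributions dominated in large samples by a given exponentially integrable distribution. The closure of this set is always described by exponential moments, but the set itself need not be convex, even for compact support. Finally, we show that the possible sets of sample sizes at which dominance holds are exactly the sets of positive integers closed under addition.
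\end{abstract}

\section{Introduction}

The effect of independent repetition on the ranking of risks is a classical topic in economics and insurance; see \cite{S63}. The law of large numbers favors the prospect with the higher mean, but it says nothing about decision makers who care about rare outcomes. A ranking shared by all decision makers with increasing utility is first-order stochastic dominance, for which we refer to \cite{MS02} and \cite{SS07}. Two distributions that are not comparable in this order may have comparable convolution powers, and it is natural to ask when this happens.

The basic result is due to \cite{AN09}, who were motivated by the transformation of entangled quantum states. They showed that the $n$-th convolution power of $\mu$ is dominated by that of $\nu$ for all large $n$ if the means, the exponential moments and the endpoints of the supports are strictly ordered. Their condition on the endpoints forces $\mu$ to be bounded above and $\nu$ to be bounded below. \cite{F20} extended the result to compactly supported distributions on ordered topological abelian groups. \cite{MPST21} proved an analogue for the Blackwell order of bounded binary experiments, and their supplement covers some unbounded experiments under further assumptions. \cite{H26} treats experiments with finitely many states and bounded likelihood ratios. In a related direction, \cite{PST20} showed that a strict ordering of the means becomes stochastic dominance after a suitable independent noise is added.

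For unbounded distributions, the problem is less well understood. The argument of \cite{AN09} compares tail probabilities through Cram\'er's theorem, which controls deviations of order $n$. Stochastic dominance also involves arbitrarily large deviations at a fixed $n$, and for heavy tails the exponential moments are infinite. \cite{AN09} left two specific questions open in their Section 3. For an exponentially integrable $\nu$, let $D(\nu)$ be the set of exponentially integrable $\mu$ such that some convolution power of $\mu$ is dominated by the same power of $\nu$.
\begin{enumerate}[(A)]
\item If $\nu$ is bounded below, then the closure of $D(\nu)$ is described by the weak inequalities between exponential moments. Does this remain true when $\nu$ is unbounded below?
\item Is $D(\nu)$ itself convex?
\end{enumerate}
For (B), they gave a counterexample outside the exponentially integrable class. It uses two different distributions with the same convolution square, and such pairs do not exist within the class. We are not aware of an earlier answer to either question.

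Our main results are the following.
\begin{enumerate}
\item[1.] We characterize large-sample dominance for all pairs whose quantile functions are separated by a positive gap near $0$ and $1$. No boundedness, integrability or smoothness is needed, and the gap condition cannot be weakened to a gap tending to zero. For regularly varying densities, we replace the positive gap by a gap that is only bounded below.

\item[2.] We answer (A) affirmatively for every exponentially integrable $\nu$.

\item[3.] We answer (B) negatively. There are distributions $\mu$ and $\nu$ on $[0,1]$ such that $\mu\in D(\nu)$, while no proper mixture of $\mu$ and $\nu$ belongs to $D(\nu)$. The same construction realizes every additively closed set as the set of sample sizes at which dominance holds.
\end{enumerate}

Section \ref{sec:notation} fixes the notation and recalls the bounded case. Section \ref{sec:main} gives the general criterion, and Section \ref{sec:heavy} deals with regularly varying densities. Questions (A) and (B) are answered in Section \ref{sec:questions}. Section \ref{sec:conc} contains closing remarks, and the proofs are collected in the Appendix.

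\section{Notation and Preliminaries}\label{sec:notation}

Let $\N=\{1,2,\dots\}$. For a distribution $\mu$ on $\R$, let $F_\mu$ be its distribution function and let $Q_\mu(u)=\inf\{x:F_\mu(x)\geq u\}$, $u\in(0,1)$, be its quantile function. We write $\mu\lst\nu$ if $F_\mu\geq F_\nu$, or equivalently $Q_\mu\leq Q_\nu$, and we use the same symbol for random variables. This order is preserved under convolutions, mixtures and weak limits; see Theorem 1.A.3 of \cite{SS07}.

Given $\mu$ and $\nu$, let $S_n$ and $T_n$ be sums of $n$ iid random variables with distributions $\mu$ and $\nu$, respectively. We are interested in the set
$$N(\mu,\nu)=\{n\in\N:\mu^{*n}\lst\nu^{*n}\}=\{n\in\N:S_n\lst T_n\}.$$
This set is closed under addition.

Let $M_\mu(t)=\int_\R e^{tx}\mu(\d x)\in(0,\infty]$ and
$$K_\mu(t)=t^{-1}\log M_\mu(t),\qquad t\neq0.$$
When $\mu$ is integrable, $K_\mu(0)$ denotes its mean. Thus $K_\mu(t)$ is the certainty equivalent of $\mu$ under the increasing utility function $\phi_t(x)=(e^{tx}-1)/t$, where $\phi_0(x)=x$. If $\mu$ has compact support, then $K_\mu$ extends continuously to $[-\infty,\infty]$, and $K_\mu(-\infty)$ and $K_\mu(\infty)$ are the endpoints of the support. We will use the following result, which is the compactly supported case of Proposition 2.5 of \cite{AN09}.

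\begin{lemma}[\citealp{AN09}]\label{le:AN}
Let $\mu$ and $\nu$ have compact support. If $K_\mu(t)<K_\nu(t)$ for all $t\in[-\infty,\infty]$, then $N(\mu,\nu)$ contains all sufficiently large integers.
\end{lemma}

We say the pair $(\mu,\nu)$ is \emph{tail-separated} if there exist $\delta>0$ and $a\in(0,1/2)$ such that
\begin{align}\label{eq:sep}
Q_\mu(u)+\delta\leq Q_\nu(u)\qquad\text{for all }u\in(0,a)\cup(1-a,1).
\end{align}
For compact supports, this says that both endpoints are strictly ordered. For a tail-separated pair, define
\begin{align}\label{eq:L}
L_{\mu,\nu}(t)=\int_\R e^{tx}\big(F_\mu(x)-F_\nu(x)\big)\d x
=\int_0^1\big(\phi_t(Q_\nu(u))-\phi_t(Q_\mu(u))\big)\d u,\qquad t\in\R.
\end{align}
The two integrals agree by Tonelli's theorem, applied separately to their positive and negative parts, because $Q_\mu(u)\leq x$ is equivalent to $u\leq F_\mu(x)$. The last integrand is bounded on $[a,1-a]$ and positive elsewhere. Hence $L_{\mu,\nu}(t)$ is well defined in $(-\infty,\infty]$, even if neither distribution has a mean.

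Finally, let $\Pe$ be the set of \emph{exponentially integrable} distributions, that is, those with $M_\mu(t)<\infty$ for all $t\in\R$. Following \cite{AN09}, we give $\Pe$ the weakest topology under which $\mu\mapsto\int f\d\mu$ is continuous for every continuous $f$ satisfying $|f(x)|\leq Ce^{c|x|}$ for some $c,C>0$. For $\nu\in\Pe$, let
$$D(\nu)=\{\mu\in\Pe:N(\mu,\nu)\neq\emptyset\}.$$

\section{Stochastic dominance for unbounded distributions}\label{sec:main}

We begin with the criterion for tail-separated pairs.

\begin{theorem}\label{th:main}
Let $(\mu,\nu)$ be a tail-separated pair of distributions on $\R$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S_n\lst T_n$ for some $n\in\N$;
\item $L_{\mu,\nu}(t)>0$ for all $t\in\R$;
\item there exists $\varepsilon>0$ such that $S_n+\varepsilon n\lst T_n$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

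Theorem \ref{th:main} contains Proposition 2.5 of \cite{AN09}, since strictly ordered endpoints imply \eqref{eq:sep}. It also applies when both distributions are unbounded in both directions. If one of $M_\mu(t)$ and $M_\nu(t)$ is infinite, then $L_{\mu,\nu}(t)=\infty$; see Lemma \ref{le:L} in the Appendix. Thus (ii) only needs to be checked where both are finite. The value $L_{\mu,\nu}(0)$ plays the role of the difference of the means.

The proof does not estimate the far tails of the sums. We couple the summands through their quantile functions and condition on those that fall in the tails, where they are already ordered. The remaining summands are bounded. If there are many of them, Lemma \ref{le:AN} applies. If there are few, their bounded disadvantage is offset by the gap accumulated in the tails.

For exponentially integrable distributions, the direction of the gap need not be assumed.

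\begin{corollary}\label{cor:generic}
Let $\mu,\nu\in\Pe$, and suppose that $Q_\nu-Q_\mu$ has nonzero, possibly infinite, limits at $0$ and at $1$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S_n\lst T_n$ for some $n\in\N$;
\item $K_\mu(t)<K_\nu(t)$ for all $t\in\R$;
\item $S_n\lst T_n$ for all sufficiently large $n$.
\end{enumerate}
\end{corollary}

For compact supports, the assumption of Corollary \ref{cor:generic} says that the maxima differ and the minima differ. This is the counterpart of the genericity condition of \cite{MPST21}. Applying Theorem \ref{th:main} to convolution powers, we can also describe dominance with a positive margin for arbitrary integrable pairs.

\begin{corollary}\label{cor:robust}
Let $\mu$ and $\nu$ be integrable. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S_n+\varepsilon\lst T_n$ for some $n\in\N$ and $\varepsilon>0$;
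\item $(\mu^{*m},\nu^{*m})$ is tail-separated for some $m\in\N$, and $K_\mu(t)<K_\nu(t)$ for every $t\in\R$ at which both sides are finite.
\end{enumerate}
\end{corollary}

One might hope to replace the gap in \eqref{eq:sep} by a strict ordering of the tails. The next result shows that this is not possible.

\begin{proposition}\label{prop:sharp}
Let $\kappa:(0,1)\to(0,1]$ be nonincreasing with $\kappa(u)\to0$ as $u\uparrow1$. There exist $\mu,\nu\in\Pe$ such that $Q_\nu-Q_\mu=1$ near $0$, $Q_\nu-Q_\mu\geq\kappa$ near $1$, and $K_\mu(t)<K_\nu(t)$ for all $t\in\R$, but $N(\mu,\nu)=\emptyset$.
\end{proposition}

\begin{example}
Let $\mu$ be the standard normal distribution, and let $\nu$ be the distribution of $E-1+c$, where $E$ is standard exponential and $c\in\R$. The pair is tail-separated, and $L_{\mu,\nu}(t)=\infty$ for $t\geq1$. We have $K_\nu(0)-K_\mu(0)=c$ and
$$K_\nu(t)-K_\mu(t)=c+\frac1t\int_0^t\frac{s^2}{1-s}\d s>c,\qquad t<1,~t\neq0.$$
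By Theorem \ref{th:main}, $N(\mu,\nu)$ contains all large integers if $c>0$, and it is empty if $c\leq0$.
\end{example}

\section{Regularly varying distributions}\label{sec:heavy}

A heavy-tailed sum is typically large because one summand is large. The other summands then behave typically, and their advantage in mean can outweigh a bounded disadvantage in the tail. Hence convolution powers may be tail-separated even when the original tails are ordered in the wrong direction. Recall that an eventually positive measurable function $f$ is \emph{regularly varying} at $\infty$ if, for some $\rho\in\R$, $f(\lambda x)/f(x)\to\lambda^\rho$ as $x\to\infty$ for all $\lambda>0$. Regular variation at $-\infty$ is defined by reflection.

\begin{theorem}\label{th:heavy}
Let $\mu\neq\nu$. Suppose that $\mu$ has a density $f$ that is regularly varying at $\infty$, and that $Q_\nu-Q_\mu$ is bounded below. Let $\Delta=\int_0^1(Q_\nu(u)-Q_\mu(u))\d u\in(-\infty,\infty]$.
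\begin{enumerate}[(i)]
\item If $f$ is also regularly varying at $-\infty$, then $S_n\lst T_n$ for all sufficiently large $n$ if and only if $\Delta>0$.
\item If $Q_\mu(0+)<Q_\nu(0+)$, then $S_n\lst T_n$ for all sufficiently large $n$ if and only if $\Delta>0$ and $M_\mu(t)>M_\nu(t)$ for all $t<0$.
\end{enumerate}
\end{theorem}

Part (i) applies when $\mu$ is a Cauchy or Student distribution. Part (ii) applies when $\mu$ is a Pareto or Fr\'echet distribution, with finite or infinite mean.

\begin{example}
Let $Z$ have a density that is regularly varying at both ends, and let $V$ and $W$ be bounded and independent of $Z$. Let $\mu$ and $\nu$ be the distributions of $Z+V$ and $Z+W$. The density of $\mu$ is asymptotic to that of $Z$, the function $Q_\nu-Q_\mu$ is bounded, and $\Delta=\E(W)-\E(V)$. Hence $\E(V)<\E(W)$ implies $S_n\lst T_n$ for all large $n$. In \cite{PST20}, the noise is chosen to fit the two risks. Here it is fixed in advance and may have an arbitrarily small scale.
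\end{example}

\section{Two questions of Aubrun and Nechita}\label{sec:questions}

\subsection{The closure of the dominated set}

We first answer question (A).

\begin{theorem}\label{th:closure}
For every $\nu\in\Pe$,
\begin{align}\label{eq:closure}
\overline{D(\nu)}=\{\mu\in\Pe:K_\mu(t)\leq K_\nu(t)\text{ for all }t\in\R\}.
\end{align}
In particular, $\overline{D(\nu)}$ is convex.
\end{theorem}

When $\nu$ is unbounded below, the result of \cite{AN09} can only be applied after $\nu$ has been truncated. This describes the closure of the set of ordered pairs, but not the closure of $D(\nu)$ for a fixed $\nu$. Theorem \ref{th:main} allows us to keep $\nu$ fixed and modify only $\mu$.

\subsection{Sample sizes and convexity}

Example 1.4 of \cite{AN09} shows that $n\in N(\mu,\nu)$ does not imply $n+1\in N(\mu,\nu)$. The next theorem shows that closure under addition is the only restriction on this set.

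\begin{theorem}\label{th:sizes}
Let $H\subseteq\N$.
\begin{enumerate}[(i)]
\item There exist distributions $\mu$ and $\nu$ with $N(\mu,\nu)=H$ if and only if $H$ is closed under addition. In this case, they can be chosen on $[0,1]$. If also $\N\setminus H$ is finite, they can be chosen with finite support.
\item If $H$ is nonempty, closed under addition and different from $\N$, then there exist distributions $\mu$ and $\nu$ on $[0,1]$ such that
$$N(\mu,\nu)=H\qquad\text{and}\qquad N(\theta\mu+(1-\theta)\nu,\nu)=\emptyset\quad\text{for all }\theta\in(0,1).$$
\end{enumerate}
\end{theorem}

Since $\nu\in D(\nu)$, taking $H=2\N$ answers question (B).

\begin{corollary}\label{cor:convex}
There exist distributions $\mu$ and $\nu$ on $[0,1]$ such that $S_n\lst T_n$ if and only if $n$ is even, and the segment joining $\mu$ and $\nu$ meets $D(\nu)$ only at its two endpoints. In particular, $D(\nu)$ is not convex.
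\end{corollary}

Corollary \ref{cor:convex} also shows that, without a condition at the endpoints, dominance at one sample size does not imply dominance at all large sample sizes, even for bounded risks.

\section{Conclusion}\label{sec:conc}

We have characterized large-sample stochastic dominance for tail-separated pairs without moment assumptions, and for regularly varying densities under a one-sided bound on the quantile gap. For every exponentially integrable $\nu$, the closure of $D(\nu)$ is the convex set given by the exponential moment inequalities. The set $D(\nu)$ itself need not be convex, and the sample sizes at which dominance holds can form any additively closed set.

We do not give a criterion for exact dominance that covers every pair of distributions. Proposition \ref{prop:sharp} and Theorem \ref{th:sizes} show that such a criterion would have to use more than the ordering of the exponential moments and of the tails. It would be of interest to find further classes, besides regularly varying densities, in which the positive gap is unnecessary.

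\section{Appendix}

Throughout, $U,U_1,U_2,\dots$ are iid uniform random variables on $(0,1)$. Given $\mu$ and $\nu$, we use the coupling
$$X_i=Q_\mu(U_i),\qquad Y_i=Q_\nu(U_i),\qquad S_n=\sum_{i=1}^nX_i,\qquad T_n=\sum_{i=1}^nY_i.$$
If $V$ and $W$ are random variables such that $W-V$ is integrable, then Fubini's theorem gives
\begin{align}\label{eq:fubini}
\E(W-V)=\E\int_\R\big(\id_{\{V\leq x\}}-\id_{\{W\leq x\}}\big)\d x=\int_\R\big(\p(V\leq x)-\p(W\leq x)\big)\d x.
\end{align}

\subsection{Proofs for Sections \ref{sec:main} and \ref{sec:heavy}}

We start with an auxiliary result.

\begin{lemma}\label{le:L}
\begin{enumerate}[(i)]
\item Let $(\mu,\nu)$ be tail-separated and $t\neq0$. If $M_\mu(t)$ and $M_\nu(t)$ are finite, then $L_{\mu,\nu}(t)=(M_\nu(t)-M_\mu(t))/t$. Otherwise, $L_{\mu,\nu}(t)=\infty$.
\item Let $\mu$ and $\nu$ be arbitrary, and suppose that $\mu^{*n}\lst\nu^{*n}$ and $\mu^{*n}\neq\nu^{*n}$. Then $(M_\nu(t)-M_\mu(t))/t>0$ for every $t\neq0$ at which both terms are finite. If $Y_1-X_1$ is integrable, then $\E(Y_1-X_1)>0$.
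\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is immediate from \eqref{eq:L}. Suppose that one of $M_\mu(t)$ and $M_\nu(t)$ is infinite, and let $a$ and $\delta$ be as in \eqref{eq:sep}.

Let $t>0$. Both quantile functions are bounded above on $(0,1-a]$, and $Q_\mu\leq Q_\nu$ on $(1-a,1)$. Hence $\int_{1-a}^1e^{tQ_\nu(u)}\d u=\infty$. On $(1-a,1)$, the last integrand in \eqref{eq:L} is at least $t^{-1}(1-e^{-t\delta})e^{tQ_\nu}$, so $L_{\mu,\nu}(t)=\infty$.

If $t<0$, the same reasoning gives $\int_0^ae^{tQ_\mu(u)}\d u=\infty$. On $(0,a)$, the integrand is at least $|t|^{-1}(1-e^{t\delta})e^{tQ_\mu}$, and again $L_{\mu,\nu}(t)=\infty$.

(ii) The function $g_n=F_{\mu^{*n}}-F_{\nu^{*n}}$ is nonnegative, right-continuous and not identically zero. Therefore
$$\frac{M_\nu(t)^n-M_\mu(t)^n}{t}=\int_\R e^{tx}g_n(x)\d x>0.$$
If $Y_1-X_1$ is integrable, then \eqref{eq:fubini} gives $n\E(Y_1-X_1)=\int_\R g_n(x)\d x>0$.
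\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main}.} The implication (iii) $\Rightarrow$ (i) is clear. Let $a$ and $\delta$ be as in \eqref{eq:sep}.

(ii) $\Rightarrow$ (iii). For $b\in(0,a)$, let $\mu_b$ and $\nu_b$ be the conditional distributions of $Q_\mu(U)$ and $Q_\nu(U)$ given $U\in(b,1-b)$. They have compact support. Letting $u\downarrow b$ and $u\uparrow1-b$ in \eqref{eq:sep}, we obtain
\begin{align}\label{eq:ends}
K_{\mu_b}(-\infty)+\delta\leq K_{\nu_b}(-\infty),\qquad K_{\mu_b}(\infty)+\delta\leq K_{\nu_b}(\infty).
\end{align}
For $t\in\R$, the difference $K_{\nu_b}(t)-K_{\mu_b}(t)$ has the same sign as
$$L_b(t)=\int_b^{1-b}\big(\phi_t(Q_\nu(u))-\phi_t(Q_\mu(u))\big)\d u.$$
By \eqref{eq:sep} and monotone convergence, $L_b(t)$ increases to $L_{\mu,\nu}(t)>0$ as $b\downarrow0$. Together with \eqref{eq:ends}, this shows that the open sets
$$O_b=\{t\in[-\infty,\infty]:K_{\mu_b}(t)<K_{\nu_b}(t)\}$$
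increase as $b\downarrow0$ and cover $[-\infty,\infty]$. By compactness, we can fix $b$ with $O_b=[-\infty,\infty]$. By continuity, there is $\eta\in(0,\delta]$ such that $K_{\mu_b}+\eta<K_{\nu_b}$ on $[-\infty,\infty]$.

Let $S_k'$ and $T_k'$ have distributions $\mu_b^{*k}$ and $\nu_b^{*k}$, with $S_0'=T_0'=0$. We apply Lemma \ref{le:AN} to $\mu_b$ shifted by $\eta$ and to $\nu_b$. It gives $k_0$ such that $S_k'+k\eta\lst T_k'$ for all $k\geq k_0$. The finitely many variables $S_k'$ and $T_k'$ with $k<k_0$ are bounded. Hence there is a constant $C\geq0$ such that
\begin{align}\label{eq:allk}
S_k'+k\eta\lst T_k'+C\qquad\text{for all }k\geq0.
\end{align}

Now fix $n$, and let $I=\{i\leq n:U_i\in(b,1-b)\}$. We condition on $I$ and on $(U_i)_{i\notin I}$. Under this conditioning, the variables $U_i$, $i\in I$, are iid uniform on $(b,1-b)$. Thus \eqref{eq:allk} gives
$$\sum_{i\in I}X_i+|I|\eta\lst\sum_{i\in I}Y_i+C$$
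conditionally. For $i\notin I$, the values $X_i$ and $Y_i$ are fixed and satisfy $X_i+\eta\leq Y_i$. Adding them and averaging over the conditioning, we obtain
$$S_n+n\eta\lst T_n+C.$$
Hence (iii) holds with $\varepsilon=\eta/2$ for all $n\geq2C/\eta$.

(i) $\Rightarrow$ (ii). Let $n\in N(\mu,\nu)$, and suppose that $L_{\mu,\nu}(t)\leq0$ for some $t$. We show that $\mu=\nu$, which contradicts \eqref{eq:sep}.

Suppose first that $t\neq0$. By Lemma \ref{le:L}, $M_\mu(t)$ and $M_\nu(t)$ are finite and $\mu^{*n}=\nu^{*n}$. Then $M_\mu$ and $M_\nu$ are finite and equal on the interval between $0$ and $t$, and hence $\mu=\nu$.

Suppose next that $t=0$. Then $Y_1-X_1$ and $g=F_\mu-F_\nu$ are integrable, and Lemma \ref{le:L} (ii) gives $\mu^{*n}=\nu^{*n}$. Near the origin, the ratio $\hat\mu/\hat\nu$ of the characteristic functions is a continuous $n$-th root of unity, and it equals $1$ at $0$. Hence $\hat\mu=\hat\nu$ near the origin. As in \eqref{eq:fubini},
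$$\hat\nu(s)-\hat\mu(s)=\mathrm{i}s\int_\R e^{\mathrm{i}sx}g(x)\d x.$$
Thus the finite measures $g_+(x)\d x$ and $g_-(x)\d x$, given by the positive and negative parts of $g$, have the same Fourier transform near the origin.

If $g(x)<0$, then $Q_\nu(u)\leq x<Q_\mu(u)$ for some $u\in(0,1)$, and \eqref{eq:sep} forces $u\in[a,1-a]$. Hence $g_-$ has compact support, and its Fourier transform is smooth. It follows that $g_+(x)\d x$ has finite moments of all orders, equal to those of $g_-(x)\d x$. A compactly supported finite measure is determined by its moments among all finite measures on $\R$. Therefore $g=0$ almost everywhere, and $\mu=\nu$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:generic}.} Each of the three statements implies $K_\mu\leq K_\nu$ on $\R$. We show that this inequality forces both limits to be positive. The pair is then tail-separated, and Theorem \ref{th:main} gives the equivalence.

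If the limit at $1$ is negative, then $Q_\nu\leq Q_\mu-\delta$ on some interval $(1-a,1)$, with $\delta>0$. For $t>0$, monotonicity of $Q_\nu$ gives
$$M_\nu(t)\leq\frac1a\int_{1-a}^1e^{tQ_\nu(u)}\d u\leq\frac{e^{-t\delta}}aM_\mu(t).$$
Hence $K_\nu(t)<K_\mu(t)$ for large $t$, a contradiction. If the limit at $0$ is negative, we obtain in the same way $M_\mu(t)\leq a^{-1}e^{t\delta}M_\nu(t)$ for $t<0$. This gives $K_\nu(t)<K_\mu(t)$ when $-t$ is large, again a contradiction. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:robust}.} If (i) holds, then $Q_{\mu^{*n}}+\varepsilon\leq Q_{\nu^{*n}}$ and $K_\mu+\varepsilon/n\leq K_\nu$. This gives (ii) with $m=n$.

Conversely, suppose that (ii) holds. Lemma \ref{le:L} (i) gives $L_{\mu^{*m},\nu^{*m}}(t)>0$ for $t\neq0$, and $L_{\mu^{*m},\nu^{*m}}(0)=m(K_\nu(0)-K_\mu(0))>0$. Theorem \ref{th:main}, applied to $(\mu^{*m},\nu^{*m})$, gives (i). \qed

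\medskip
\noindent{\bf Proof of Proposition \ref{prop:sharp}.} We use widely spaced atoms, as in Proposition 3.6 of \cite{AN09}, together with the pair
$$\mu_0=0.4\delta_0+0.6\delta_2,\qquad\nu_0=0.8\delta_1+0.2\delta_3$$
from their Example 1.4. Here $\delta_x$ is the point mass at $x$. We have
$$\mu_0^{*2}=0.16\delta_0+0.48\delta_2+0.36\delta_4\lst0.64\delta_2+0.32\delta_4+0.04\delta_6=\nu_0^{*2}.$$
By Lemma \ref{le:L} (ii), $\int\phi_t\d\mu_0<\int\phi_t\d\nu_0$ for all $t\in\R$.

For $j\geq1$, let $a_j=(j+3)!$. Let $\gamma_0=1/2$, and let $\gamma_j$, $j\geq1$, be proportional to $e^{-a_j^2}$ with sum $1/2$. Put $\varepsilon_j=\kappa(\gamma_0+\dots+\gamma_{j-1})$ and
$$\mu=\gamma_0\mu_0+\sum_{j\geq1}\gamma_j\delta_{a_j},\qquad\nu=\gamma_0\nu_0+\sum_{j\geq1}\gamma_j\delta_{a_j+\varepsilon_j}.$$
These distributions belong to $\Pe$ and have the stated quantile gaps. Comparing the mixtures term by term gives $K_\mu<K_\nu$ on $\R$.

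Fix $n$, and choose $j$ so large that
$$(n-1)\varepsilon_j\leq1/2,\qquad a_{j+1}>na_j,\qquad2a_{j-1}+3n<a_j.$$
Let $x=(n-1)a_j+3/2$. We condition on the indices of the mixture components of the $n$ summands, using the same indices for $S_n$ and $T_n$. There are three cases.

If some index exceeds $j$, or if $n-1$ indices equal $j$ and the remaining one is positive, then both sums exceed $x$.

If no index exceeds $j$ and at least two are smaller than $j$, then both sums are at most $(n-2)a_j+2a_{j-1}+3n<x$.

In the remaining case, which has positive probability, one index is $0$ and the others equal $j$. The conditional probabilities of $S_n>x$ and $T_n>x$ are then $0.6$ and $0.2$, respectively.

Hence $\p(S_n>x)>\p(T_n>x)$, and $n\notin N(\mu,\nu)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:heavy}.} We begin with the ``only if'' parts. If $\hat\mu^n=\hat\nu^n$ for two consecutive values of $n$, then $\hat\mu=\hat\nu$. Since $\mu\neq\nu$, there is $n\in N(\mu,\nu)$ with $\mu^{*n}\neq\nu^{*n}$. Either $\Delta=\infty$, or $Y_1-X_1$ is integrable and Lemma \ref{le:L} (ii) gives $\Delta>0$. In (ii), $\nu$ is bounded below, so $M_\nu(t)<\infty$ for $t<0$. Then either $M_\mu(t)=\infty$, or Lemma \ref{le:L} (ii) gives $M_\mu(t)>M_\nu(t)$.

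For the ``if'' parts, we show that high convolution powers are tail-separated. The argument is a version of the standard principle of a single big jump; see \cite{FKZ13}. Since $f$ is integrable, its index $\rho$ is negative. By the uniform convergence theorem (Theorem 1.5.2 of \citealp{BGT87}), $f(\lambda x)/f(x)\to\lambda^\rho$ uniformly in $\lambda\in[c,\infty)$ for each $c>0$. Consequently, as $x\to\infty$,
\begin{align}\label{eq:rv}
\frac{f(x+y)}{f(x)}\to1\text{ locally uniformly in }y,\qquad\sup_{y\geq cx}\frac{f(y)}{f(x)}=O(1).
\end{align}

Since $\Delta>0$ and $Y_i-X_i$ is bounded below, we can choose $C>0$ such that $Z_i=\min(Y_i-X_i,C)$ satisfies $|Z_i|\leq C$ and $\E(Z_1)>0$. Fix any $m\geq2$ with $(m-1)\E(Z_1)>C+1$. Let $J$ be the almost surely unique index of the largest of $X_1,\dots,X_m$, and put $V=\sum_{i\neq J}Z_i-C-1$. Then $T_m-1\geq S_m+V$. Write
$$V'=\sum_{i<m}Z_i-C-1,\qquad X^*=\max_{i<m}X_i.$$
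By symmetry, and by integrating over $X_m$ on the event $J=m$,
\begin{align}\label{eq:jump}
\p(S_m+V>x)-\p(S_m>x)=m\,\E\int_{x-S_{m-1}-V'}^{x-S_{m-1}}f(y)\id_{\{y>X^*\}}\d y,
\end{align}
where the integral is oriented.

By \eqref{eq:rv}, the integral in \eqref{eq:jump} divided by $f(x)$ converges to $V'$ almost surely as $x\to\infty$. To justify dominated convergence, note that $|V'|\leq mC+1$. Any $y>X^*$ in the range of integration satisfies
$$my\geq y+S_{m-1}\geq x-mC-1.$$
Hence $y\geq x/(2m)$ for large $x$, and \eqref{eq:rv} bounds the quotient by a constant. Therefore
$$\lim_{x\to\infty}\frac{\p(S_m+V>x)-\p(S_m>x)}{f(x)}=m\E(V')>0.$$
It follows that
\begin{align}\label{eq:shift}
F_{\nu^{*m}}(x+1)\leq F_{\mu^{*m}}(x)
\end{align}
for all large $x$. Since $T_m\geq S_m-mC$ is unbounded above, we may take $x=Q_{\nu^{*m}}(u)-1$ in \eqref{eq:shift} for $u$ near $1$. This gives
\begin{align}\label{eq:qshift}
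Q_{\mu^{*m}}(u)+1\leq Q_{\nu^{*m}}(u).
\end{align}

In case (i), we repeat the argument as $x\to-\infty$, with $J$ the index of the smallest summand. Formula \eqref{eq:jump} then holds with the indicator of $y<\min_{i<m}X_i$, and the relevant values satisfy $y\leq x/(2m)$. Hence \eqref{eq:shift} holds for all $x\leq x_0$, for some $x_0$. If $Q_{\nu^{*m}}(u)-1\leq x_0$, then \eqref{eq:qshift} follows as before. Otherwise it holds for small $u$ because $Q_{\mu^{*m}}(0+)=-\infty$. In case (ii), separation near $0$ follows from $Q_\mu(0+)<Q_\nu(0+)$. Thus $(\mu^{*m},\nu^{*m})$ is tail-separated in both cases.

We next check that $L=L_{\mu^{*m},\nu^{*m}}$ is positive. Regular variation gives $M_\mu(t)=\infty$ for $t>0$, and in case (i) also for $t<0$. For these $t$, Lemma \ref{le:L} (i) gives $L(t)=\infty$. In case (ii), the same lemma and the assumption $M_\mu(t)>M_\nu(t)$ give $L(t)>0$ for $t<0$. Finally, $T_m\geq S_m+\sum_{i\leq m}Z_i$, so \eqref{eq:L} and \eqref{eq:fubini} give $L(0)\geq m\E(Z_1)>0$.

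By Theorem \ref{th:main}, $N(\mu,\nu)$ contains all large multiples of $m$. The same holds for $m+1$. Since $m$ and $m+1$ are coprime and $N(\mu,\nu)$ is closed under addition, it contains all large integers. \qed

\subsection{Proofs for Section \ref{sec:questions}}

\noindent{\bf Proof of Theorem \ref{th:closure}.} The right-hand side of \eqref{eq:closure} is closed and contains $D(\nu)$. Conversely, let $\mu\in\Pe$ satisfy $K_\mu\leq K_\nu$. For $j\geq3$, define
$$Q_j(u)=\begin{cases}\min\{Q_\mu(u),Q_\nu(u)\}-1/j,&0<u\leq1/j,\\ Q_\mu(\min\{u,1-1/j\})-1/j,&1/j<u<1.\end{cases}$$
This function is nondecreasing and left-continuous, so it is the quantile function of a distribution $\mu_j$. We have $Q_j\to Q_\mu$ pointwise and
$$|Q_j|\leq G:=|Q_\mu|+|Q_\nu|+|Q_\mu(1/2)|+1.$$
By the Cauchy--Schwarz inequality, $e^{cG}$ is integrable on $(0,1)$ for every $c>0$. Hence $\mu_j\in\Pe$, and dominated convergence gives $\mu_j\to\mu$ in $\Pe$.

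It remains to show that $\mu_j\in D(\nu)$. By construction, $Q_j+1/j\leq Q_\nu$ near $0$. Letting $t\to\infty$ in $K_\mu(t)\leq K_\nu(t)$ gives $Q_\mu(1-)\leq Q_\nu(1-)$. Therefore, for $u$ near $1$,
$$Q_\nu(u)\geq Q_\mu(1-1/j)-\frac1{2j}=Q_j(u)+\frac1{2j}.$$
Thus $(\mu_j,\nu)$ is tail-separated. Since $Q_j\leq Q_\mu-1/j$, we also have $K_{\mu_j}\leq K_\mu-1/j<K_\nu$ on $\R$. Hence $L_{\mu_j,\nu}>0$, and Theorem \ref{th:main} gives $\mu_j\in D(\nu)$. \qed

\medskip
The proof of Theorem \ref{th:sizes} has two steps. We first construct a finitely supported pair with the required behavior up to a given sample size. We then combine these pairs in an infinite convolution.

\begin{lemma}\label{le:block}
Let $H\subseteq\N$ be the additive semigroup generated by integers $s_1,\dots,s_r\geq2$, and let $k\in\N$. There exist finitely supported distributions $\alpha$ and $\beta$ on the nonpositive integers such that
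\begin{enumerate}[(a)]
\item $\alpha(\{0\})=\beta(\{0\})>0$;
\item $H\subseteq N(\alpha,\beta)$;
\item $n\notin N(\alpha,\beta)$ whenever $n\leq k$ and $n\notin H$;
\item $k\notin N(\theta\alpha+(1-\theta)\beta,\beta)$ for all $\theta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\max_is_i$ and $b=3kd$. Define
$$B=\bigcup_{i=1}^r\{b^i,-(s_i-1)b^i\},\qquad w=3k\max_{x\in B}|x|,\qquad z=(d+1)w,$$
and let
$$A=\{0\}\cup B\cup\{w,2w,\dots,(d+1)w\}.$$
We call the elements of $A$ \emph{letters} and the elements of $A^n$ \emph{words}. The largest letter is $z$. We claim the following.
\begin{enumerate}[(1)]
\item If a word of $n\leq k$ nonzero letters has sum $0$, then $n\in H$.
\item No word of $k$ nonzero letters has sum $(k-1)b$.
\end{enumerate}
A word of length at most $k$ containing one of $w,2w,\dots,z$ has sum at least $w-k\max_{x\in B}|x|\geq2kb$. Hence we only need to consider words with letters in $B$. Suppose that such a word has $p_i$ letters equal to $b^i$ and $q_i$ letters equal to $-(s_i-1)b^i$, and put $c_i=p_i-(s_i-1)q_i$. Then $|c_i|\leq kd$, the sum of the word is $\sum_ic_ib^i$, and its length is
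$$\sum_{i=1}^rc_i+\sum_{i=1}^rs_iq_i.$$
An equation $\sum_ie_ib^i=0$ with integers $|e_i|<b$ forces all $e_i$ to vanish, since otherwise the first nonzero coefficient would be divisible by $b$. In (1), all $c_i$ therefore vanish, and the length is $\sum_is_iq_i\in H$. In (2), we would have $c_1=k-1$ and $c_i=0$ for $i\geq2$. This gives $\sum_is_iq_i=1$, which is impossible. The claim is proved.

Define two penalties on $A$ by
$$g(x)=d\,\id_{\{x\notin\{0,z\}\}},\qquad h(x)=\id_{\{x=0\}},$$
and extend them additively to words. Let $\xi$ be uniform on $A$ and $R=kd+1$. Let $\alpha$ and $\beta$ be the distributions of
$$R(\xi-z)-g(\xi)\qquad\text{and}\qquad R(\xi-z)-h(\xi),$$
respectively. Both variables are nonpositive, and each vanishes exactly when $\xi=z$. This proves (a).

For (b), it suffices to consider $n=s_i$, so that $n\leq d$. We construct a permutation $\sigma$ of $A^n$ which preserves the sum of each word and satisfies
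\begin{align}\label{eq:swap}
g(\omega)\geq h(\sigma(\omega))\qquad\text{for all }\omega\in A^n.
\end{align}
Since $\sigma$ preserves the uniform distribution, it gives a coupling that proves $\alpha^{*n}\lst\beta^{*n}$.

Call a word \emph{exceptional} if all its letters lie in $\{0,z\}$ and at least one is $0$. We assign a partner $\omega'$ to each exceptional word $\omega$. If $\omega=(0,\dots,0)$, let
$$\omega'=(b^i,\dots,b^i,-(s_i-1)b^i).$$
Otherwise, $\omega$ has $j$ zeros with $1\leq j\leq d-1$. We obtain $\omega'$ by replacing every zero by $w$, and the first letter $z$ by $z-jw\in\{2w,\dots,dw\}$. In both cases, $\omega'$ has the same sum as $\omega$, has no zero letter, and has a letter outside $\{0,z\}$. In particular, it is not exceptional. Different exceptional words have different partners: in the second case $\omega'$ has only positive letters, and the zeros of $\omega$ are the positions of $w$ in $\omega'$.

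Let $\sigma$ exchange each exceptional word with its partner and fix all other words. For an exceptional $\omega$, we have $g(\omega)=0=h(\omega')$ and $g(\omega')\geq d\geq h(\omega)$. A fixed word is either $(z,\dots,z)$, for which both penalties vanish, or has a letter outside $\{0,z\}$, in which case $g\geq d\geq h$. This proves \eqref{eq:swap}, and hence (b).

For (c) and (d), we sample from $\theta\alpha+(1-\theta)\beta$, with $\theta\in[0,1]$, by drawing a uniform letter and independently using the penalty $g$ with probability $\theta$ and $h$ otherwise. For $n\leq k$ samples, the total penalty is smaller than $R$. Hence, for an integer $c$, the sum of the samples is at least $R(c-nz)$ if and only if one of the following disjoint events occurs:
\begin{itemize}
\item the letters have sum greater than $c$;
\item the letters have sum $c$ and the total penalty is zero.
\end{itemize}
The probability of the first event does not depend on $\theta$. Under $\beta$, that is, for $\theta=0$, the second event requires a word of $n$ nonzero letters with sum $c$.

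For (c), take $c=0$. By (1), the second event is impossible under $\beta$. Under $\alpha$, it occurs for the word $(0,\dots,0)$.

For (d), take $n=k$ and $c=(k-1)b$. By (2), the second event is impossible under $\beta$. For $\theta\in(0,1)$, it occurs when the word is $(0,b,\dots,b)$, the first sample uses $g$, and the others use $h$. This has positive probability.

In both cases, the upper tail probability at $R(c-nz)$ is strictly smaller under $\beta$, so dominance fails.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:sizes}.} We first prove (ii). The set $H$ is finitely generated: it is generated by the smallest element of $H$ in each residue class modulo $\min H$ that meets $H$. Since $H\neq\N$, all generators are at least $2$.

For each $k\in\N$, let $\alpha_k$ and $\beta_k$ be given by Lemma \ref{le:block}. Let $\pi_k>0$ be their common mass at $0$, and choose an integer $W_k\geq1$ such that both are supported in $[-W_k,0]$. Define a decreasing sequence by
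$$\lambda_1=\frac1{2W_1},\qquad\lambda_{k+1}=\frac{\lambda_k}{4(k+1)W_{k+1}}.$$
Then $\lambda_{k+1}W_{k+1}\leq\lambda_kW_k/8$, and hence
\begin{align}\label{eq:scales}
\sum_{j\geq1}\lambda_jW_j<1,\qquad(k+1)\sum_{j>k}\lambda_jW_j<\lambda_k\quad\text{for all }k\in\N.
\end{align}
Let $\mu$ and $\nu$ be the distributions of
$$\sum_{j\geq1}\lambda_jX^{(j)}\qquad\text{and}\qquad\sum_{j\geq1}\lambda_jY^{(j)},$$
where $X^{(j)}\sim\alpha_j$ and $Y^{(j)}\sim\beta_j$ are independent. We call these variables the \emph{digits}. Both distributions are supported in $[-1,0]$, and a common translation moves them to $[0,1]$ without affecting the conclusions. By Lemma \ref{le:block} (b) and the closure of $\lst$ under convolutions and weak limits, $H\subseteq N(\mu,\nu)$.

For $\theta\in[0,1]$, write $\chi_\theta=\theta\mu+(1-\theta)\nu$ and $\chi_{\theta,k}=\theta\alpha_k+(1-\theta)\beta_k$. We claim that, for every $k\in\N$ and every integer $x>-kW_k$,
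\begin{align}\label{eq:zoom}
\chi_\theta^{*k}\big((\lambda_k(x-1),\infty)\big)=\Big(\prod_{j<k}\pi_j\Big)^k\,\chi_{\theta,k}^{*k}\big([x,\infty)\big).
\end{align}
Take $k$ independent samples from $\chi_\theta$, each generated by first choosing $\mu$ or $\nu$ and then drawing its digits. Let $\Sigma_j\in[-kW_j,0]$ be the sum of their $j$-th digits, so that the total is $\Sigma=\sum_j\lambda_j\Sigma_j$. If $\Sigma_j\neq0$ for some $j<k$, then \eqref{eq:scales} gives
$$\Sigma\leq-\lambda_{k-1}<-k\lambda_kW_k\leq\lambda_k(x-1).$$
Moreover, $\sum_{j>k}\lambda_j\Sigma_j\in(-\lambda_k,0]$, again by \eqref{eq:scales}. Hence $\Sigma>\lambda_k(x-1)$ if and only if all digits of order less than $k$ vanish and $\Sigma_k\geq x$.

For one sample, the first $k-1$ digits vanish with probability $\prod_{j<k}\pi_j$, whether $\mu$ or $\nu$ was chosen. Conditionally on this event, its $k$-th digit therefore has distribution $\chi_{\theta,k}$. This proves \eqref{eq:zoom}.

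For $x\leq-kW_k$, we have $\chi_{\theta,k}^{*k}([x,\infty))=1$ for every $\theta$. Comparing \eqref{eq:zoom} with the same identity for $\theta=0$, we conclude that
$$k\in N(\chi_\theta,\nu)\quad\Longrightarrow\quad k\in N(\chi_{\theta,k},\beta_k).$$
For $\theta=1$, Lemma \ref{le:block} (c) now gives $N(\mu,\nu)\subseteq H$. For $\theta\in(0,1)$, Lemma \ref{le:block} (d) gives $N(\chi_\theta,\nu)=\emptyset$. This proves (ii).

For (i), necessity was noted in Section \ref{sec:notation}. The sets $\N$ and $\emptyset$ are realized by the pairs $(\delta_0,\delta_1)$ and $(\delta_1,\delta_0)$, and every other additively closed set is covered by (ii). If $\N\setminus H$ is finite and nonempty, we apply Lemma \ref{le:block} with $k=\max(\N\setminus H)$. Parts (b) and (c) give $N(\alpha,\beta)=H$, and an increasing affine map places the two finite supports in $[0,1]$. \qed

\end{document}
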